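\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Pinch maps and a smooth obstruction to splitting]{On splitting 5-manifolds:\\ pinch maps and a smooth obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{unthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{unrem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\DIFF}{\mathrm{DIFF}}
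\newcommand{\ks}{\mathrm{ks}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\UNil}{\mathrm{UNil}}
\newcommand{\Split}{\mathrm{split}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\bdry}{\partial}
\newcommand{\x}{\times}

\begin{document}

\begin{abstract}
We extend Khan's splitting theorem for 5-manifolds. Topological splitting
along a 4-manifold, with that 4-manifold as inverse image, is decided by the
high-dimensional obstructions and the Kirby--Siebenmann invariant, whenever its
fundamental group is a Farrell--Jones group of cohomological dimension at most
four. We then show that the hypotheses on the 4-manifold cannot be removed
altogether. There is a closed smooth 5-manifold which fibers topologically over
the circle, whose homotopy fiber has a closed smooth model, and which has no
smoothable fiber, even as an $h$-block bundle. The source of this example is a
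closed smooth 4-manifold whose smooth surgery sequence is not exact.
\end{abstract}

\maketitle

\section{Introduction}

In dimensions above five, the obstructions to fibering a manifold over the
circle \cite{Far} and to splitting a homotopy equivalence in codimension one
\cite{CapFree,CapSplit} lie in algebraic $K$- and $L$-theory. In dimension five
the fiber is a 4-manifold, and their vanishing may not be enough. Weinberger
\cite{Wei} treated the topological problems when the fundamental group of the
fiber is good in the sense of Freedman. A recent preprint \cite{OAI}, which we
do not use, announces that no group containing a free group of rank two is good.

Khan \cite[Theorem 4.1]{Khan}, building on Cappell and Shaneson
\cite{CS,CapSplit}, proved a splitting theorem for smooth 5-manifolds which
does not require goodness. It assumes conditions on the assembly map and on the
Hurewicz map of the 4-manifold. He later obtained fibering whenever the fiber
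has a suitable surgery sequence, and he verified this for aspherical
4-manifolds with Farrell--Jones fundamental group and for certain connected
sums \cite[\S1]{KhanSum}.

This paper has two aims. First, we remove the Hurewicz condition and the
smoothness from the topological splitting theorem, so that a condition on the
fundamental group alone suffices. Then we ask whether the theorem holds for
every smooth 4-manifold. The answer is no, for both its smooth and its
topological conclusion.

\subsection{Examples of fibers}

\subsubsection*{First family of examples}
For these fibers the splitting theorem holds. Assume:

\begin{hyp}\label{Hyp_FJ}
Suppose $X$ is a compact, connected $\TOP$ 4-manifold whose fundamental group
has cohomological dimension at most four and satisfies the Farrell--Jones
conjectures in $K$- and $L$-theory, with coefficients.
\end{hyp}

Nothing is assumed about the orientability, boundary, smoothability or second
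homotopy group of $X$. Hyperbolic and $\mathrm{CAT}(0)$ groups of cohomological
dimension at most four are allowed \cite{BL}, as are all torsion-free
3-manifold groups \cite{BFL}.

For instance, let $H$ be a closed aspherical 3-manifold, and let $X$ be
obtained from $H\x S^1$ by surgery on $\mathrm{pt}\x S^1$. The top class of $H$
pulls back to zero in $H^3(X;\Z_2)$, since it annihilates
$H^1(X;\Z_2)=H^1(H;\Z_2)$. So $H_3(X;\Z_2)\to H_3(H;\Z_2)$ is zero, and the
Hurewicz condition of \cite{Khan} fails.

\subsubsection*{Second example}
For this fiber the splitting theorem fails. The quaternion group $Q_8$ acts on
$S^2\x S^2$, freely away from four points. Delete balls around these points and
let $V$ be the quotient. Define
\[
R:=(V\cup_\bdry -V)\ \#\ (V\cup_\bdry -V).
\]
This closed, orientable $\DIFF$ 4-manifold has the rational homology of
$\#2(S^1\x S^3)$.

\subsection{Main results}

The splitting theorem is proven under Hypothesis \ref{Hyp_Main}, which follows
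from Hypothesis \ref{Hyp_FJ} and also from the $\TOP$ hypotheses of
\cite[Theorem 4.1]{Khan}. Here is the first case.

\begin{unthm}[\ref{Thm_Split}]
Let $g:W\to Y$ be a homotopy equivalence from a compact $\TOP$ 5-manifold to a
finite Poincar\'e pair, restricting to a homeomorphism of boundaries. Let
$Y_0\subset Y$ be an incompressible, two-sided 4-manifold satisfying
(\ref{Hyp_FJ}). Then $g$ is $\TOP$ splittable along $Y_0$, with inverse image
homeomorphic to $Y_0$, if and only if the obstructions of Waldhausen and
Cappell vanish and a transverse inverse image of $Y_0$ has the same
Kirby--Siebenmann invariant as $Y_0$.
\end{unthm}

The last condition is automatic if $W$ and $Y_0$ are smooth, or if the
universal cover of $Y_0$ is spin. There is a corresponding fibering theorem
(\ref{Thm_Fiber}), and a smooth splitting theorem when $H_1(Y_0;\Z_2)=0$
(\ref{Cor_Smooth}).

The method also shows that homotopy equivalent closed 4-manifolds satisfying
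(\ref{Hyp_FJ}) are $s$-cobordant if their Kirby--Siebenmann invariants agree
(\ref{Cor_sCob}). For geometrically 2-dimensional groups compare \cite{HKT},
and for manifolds with a degree one classifying map to a Poincar\'e duality
group see \cite{KL}. For torsion-free 3-manifold groups the previous result was
a bound of $2^{\beta_3}$ on the number of $s$-cobordism classes, where
$\beta_3$ is the third mod 2 Betti number of the group
\cite[Theorem 12.6]{HKPR}.

The negative results concern $R$.

\begin{unthm}[\ref{Thm_Inexact}]
There is a closed $\TOP$ 4-manifold $R^*$, homotopy equivalent to $R$ and with
$\ks(R^*)=0$, which is not smoothable. The smooth surgery sequence of $R$ is
not exact at the normal invariants.
\end{unthm}

\begin{unthm}[\ref{Thm_NoFiber}]
The 5-manifold $M=R^*\x S^1$ is smoothable. The homotopy equivalence
$M\to R\x S^1$ has vanishing splitting obstructions, but it has no splitting
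along $R$ with smoothable inverse image. The projection $M\to S^1$ is not
homotopic to the projection of an $h$-block bundle with smoothable fiber.
\end{unthm}

Donaldson's theorem already gives smooth 5-manifolds with no smooth fiber, such
as the product of $S^1$ with the $E_8\oplus E_8$ manifold. There the homotopy
fiber has no smooth model, so the splitting problem of \cite{Khan} does not
arise. The new feature is that $R$ is smooth, so that the obstruction cannot be
a homotopy invariant of the fiber.

\begin{unrem}
One question is left open. We do not know whether the vanishing of the
high-dimensional obstructions always gives a $\TOP$ splitting when the inverse
image may be any topological 4-manifold. Under (\ref{Hyp_FJ}), Corollary
\ref{Cor_Star} reduces this to the existence of a homotopy equivalent manifold
with the other Kirby--Siebenmann invariant.
\end{unrem}

\subsection{Techniques}

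Novikov pinch maps are a standard tool for realizing normal invariants
\cite{CH,KT,KL}. We compute their full structure invariant. It turns out that
pinching along null-homologous spheres realizes the action of those elements of
$L_5$ which come from $H_3(\pi;\Z_2)$, even when no normal self-bordism of the
4-manifold does. The cobordism argument which then gives splitting is that of
\cite{CS,CapSplit,Wei,Khan}.

The manifold $R^*$ is modelled on Teichner's connected sums of star partners
\cite{Tei}, and it is distinguished from $R$ by an invariant of the kind
introduced by Kreck, L\"uck and Teichner \cite{KLT}. We show that this
invariant vanishes for every smooth manifold in the homotopy type. The proof
uses Nakamura's $\mathrm{Pin}^-(2)$-monopole equations \cite{Nak}, their
symmetry of order four (see also Kato \cite{Kato}), and the degree of the
monopole map, which was studied by Miyazawa \cite{Miy}. What we add is a
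comparison of the signs of this degree at two different symmetries, and the
manifold $V$ to which the comparison applies.

\section{Five-dimensional assembly and pinch maps}\label{Sec_Pinch}

Let $X$ be a based, compact, connected $\TOP$ 4-manifold with fundamental group
$\pi$ and classifying map $u:X\to B\pi$. Normal maps, homotopy equivalences and
bordisms are taken relative to a homeomorphism on the boundary. Orientation
characters are suppressed from the notation. For a normal map $X'\to X$ with
class $\nu$, write $\ks(\nu):=\ks(X')-\ks(X)\in\Z_2$.

Let $\bL$ be the 1-connective quadratic $L$-spectrum of $\Z$. Its first
homotopy groups are $\pi_2=\Z_2$, $\pi_3=0$, $\pi_4=\Z$. For a connected
complex $K$ there is a natural exact sequence
\[
H_5(K;\bL)\xrightarrow{A_5}L_5^h(\pi_1K)\xrightarrow{\ \bdry\ }\bS_5(K)
\xrightarrow{\ \eta\ }H_4(K;\bL)\xrightarrow{A_4}L_4^h(\pi_1K).
\]
We use the following properties \cite[\S\S15--18, Appendix A]{Ran}. None of
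them requires the performance of surgery, so they hold in dimension four.
\begin{enumerate}
\item[(S1)] The group $H_{4+k}(X;\bL)$ is $\cN_\TOP(X\x\Delta^k)$, and
$A_{4+k}$ is the surgery obstruction $\sigma_*$.
\item[(S2)] A homotopy equivalence $h$ to $X$ has a \textbf{structure
invariant} $s(h)\in\bS_5(X)$, and $\eta s(h)$ is its normal invariant. If $G$
is a normal bordism from $h$ to another homotopy equivalence $h'$, then
$s(h')-s(h)=\bdry\sigma_*(G)$.
\item[(S3)] If $N\subset X$ has codimension zero, then extension by the
identity corresponds, on normal invariants and on structure invariants, to the
homomorphisms induced by inclusion.
\end{enumerate}

\begin{hyp}\label{Hyp_Main}
Suppose that:
\begin{enumerate}
\item the map $A_5:H_5(B\pi;\bL)\to L_5^h(\pi)$ is surjective, and
\item if $\nu\in\cN_\TOP(X)$ has $\sigma_*(\nu)=0$ and $\ks(\nu)=0$, then
$u_*\nu=0\in H_4(B\pi;\bL)$.
\end{enumerate}
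\end{hyp}

\begin{rem}
Part (1) is the first half of \cite[Hypothesis 2.1]{Khan}; the second half is
the Hurewicz condition. Part (2) follows from any one of
\cite[Hypotheses 3.1--3.3]{Khan}. Indeed, write
$\nu=(k,z)\in H_0(X;\Z^\omega)\oplus H_2(X;\Z_2)$, so that
\[
\sigma_*(\nu)=I_0(k)+\kappa_2(u_*z),\qquad \ks(\nu)=k+v_2(z) \bmod 2 .
\]
Under 3.1 or 3.3, projection to the trivial group or to $\Z^-$ gives $k=0$.
Then $v_2(z)=0$, and the assumed injectivity of $\kappa_2$ gives $u_*z=0$.
Under 3.2, $I_0=0$. Then $u_*z=0$, hence $v_2(z)=0$ and $k=0$.
\end{rem}

\begin{prop}[{\cite[Lemma 2.3]{KL}}]\label{Prop_FJ}
Assume Hypothesis \ref{Hyp_FJ}. Then $\Wh_1(\pi)=0$, and for $B\pi$ the map
$A_5$ is surjective and $A_4$ is injective. So $\bS_5(B\pi)=0$ and Hypothesis
\ref{Hyp_Main} holds.
\end{prop}

\begin{proof}
The group $\pi$ is torsion-free. The $K$-theory conjecture gives $\Wh_i(\pi)=0$
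for $i\leq1$, so the decorations are irrelevant. The $L$-theory conjecture
identifies $L_*^h(\pi)$ with the homology of $B\pi$ in the non-connective
spectrum. The cofiber of the map from $\bL$ to that spectrum has no homotopy in
positive degrees. So the homology of $B\pi$ in the cofiber vanishes in degree
five.
\end{proof}

For $\alpha\in\pi_2(X)$, the \textbf{pinch map} $p_\alpha$ is the composite
\[
X\longrightarrow X\vee S^4\longrightarrow X\vee S^2\xrightarrow{1\vee\alpha}X,
\]
where the first map collapses the boundary of a small ball and the second uses
the essential map $S^4\to S^2$. It is a homotopy equivalence, and it is the
identity on $\bdry X$ and on $\pi$. Call $\alpha$ and $p_\alpha$ \textbf{even}
if $w_2(\alpha)=0$. In a closed manifold, the normal invariant of an even pinch
map has Kervaire class dual to the image of $\alpha$ in $H_2(X;\Z_2)$
\cite[Theorem 5.1]{CH}, \cite[Theorem 18]{KT}.

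\begin{thm}\label{Thm_Pinch}
Assume Hypothesis \ref{Hyp_Main}. Then every $s\in\bS_5(X)$ with
$\ks(\eta s)=0$ is the structure invariant of an even pinch map.
\end{thm}

The pair $(B\pi,X)$ is 2-connected. So the Atiyah--Hirzebruch spectral sequence
and the relative Hurewicz theorem give
\[
H_5(B\pi,X;\bL)=H_3(B\pi,X;\Z_2)=\pi_2(X)\otimes_{\Z[\pi]}\Z_2 .
\]
Since $u$ induces an isomorphism of $L$-groups, there is an exact sequence
\[
H_5(B\pi,X;\bL)\longrightarrow\bS_5(X)\xrightarrow{\ u_*\ }\bS_5(B\pi).
\]
We obtain a homomorphism $\theta:\pi_2(X)\to\bS_5(X)$, natural in $X$, whose
image is the kernel of $u_*$.

\begin{lem}\label{Lem_Theta}
For any $X$ and any $\alpha\in\pi_2(X)$, we have
$\ks(\eta\theta(\alpha))=w_2(\alpha)$. If $\alpha$ is even, then
$\theta(\alpha)=s(p_\alpha)$.
\end{lem}

\begin{proof}
Represent $\alpha$ by a generic immersion, with regular neighborhood $N$. Then
$N\simeq S^2\vee\bigvee S^1$ has a free fundamental group $F$. Let
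$\iota\in\pi_2(N)$ be the class of the sphere, so that
$\pi_2(N)\otimes_{\Z[F]}\Z_2=\Z_2$ is generated by $\iota$. By Proposition
\ref{Prop_FJ}, $\bS_5(BF)=0$. Hence $\bS_5(N)=\{0,\theta(\iota)\}$.

Suppose $\alpha$ is even. The class $\iota$ is non-zero in the mod 2 homology
of the double of $N$, which retracts onto $N$. So the pinch map of the double
has non-zero normal invariant. By (S3), $s(p_\iota)\neq0$ in $\bS_5(N)$.
Therefore $s(p_\iota)=\theta(\iota)$. Mapping to $\bS_5(X)$ gives
$s(p_\alpha)=\theta(\alpha)$. Since $p_\alpha$ is a self-equivalence,
$\ks(\eta\theta(\alpha))=0$.

Suppose $\alpha$ is odd. We borrow a device from \cite[\S3]{KL}. Let
$\beta=[\CP^1]$. The group $\bS_5(\CP^2)$ is generated by $\theta(\beta)$ and
has order at most two. Freedman's manifold $*\CP^2$ gives an element of it with
$\ks=1$. So $\ks(\eta\theta(\beta))=1$. In $X\#\CP^2$ the class $\alpha+\beta$
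is even, so $\eta\theta(\alpha)+\eta\theta(\beta)$ has $\ks=0$. The two
summands are supported in disjoint submanifolds, so their Kirby--Siebenmann
invariants add. Hence $\ks(\eta\theta(\alpha))=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Pinch}]
By exactness, $\sigma_*(\eta s)=0$. By part (2) of the hypothesis,
$\eta(u_*s)=0$. So $u_*s$ lies in the image of
$\bdry:L_5^h(\pi)\to\bS_5(B\pi)$, which is zero by part (1). Hence
$s=\theta(\alpha)$ for some $\alpha$. By Lemma \ref{Lem_Theta}, $\alpha$ is
even and $s=s(p_\alpha)$.
\end{proof}

\begin{cor}\label{Cor_Bordism}
Assume Hypothesis \ref{Hyp_Main}. Let $f:X'\to X$ be a degree one normal map
with $\ks(X')=\ks(X)$.
\begin{enumerate}
\item If $\sigma_*(f)=0$, then $f$ is normally bordant to a pinch map.
\item If $f$ is a homotopy equivalence and $x\in L_5^h(\pi)$, then there is a
normal bordism $G$ from $f$ to a pinch map with $\sigma_*(G)=x$.
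\end{enumerate}
\end{cor}

\begin{proof}
For (1), lift the class of $f$ to $\bS_5(X)$ and apply Theorem \ref{Thm_Pinch}.

For (2), the theorem gives $s(f)+\bdry x=s(p_\alpha)$ for some $\alpha$. Then
$f$ and $p_\alpha$ have the same normal invariant, so a normal bordism $G$
joins them. By (S2), $\bdry\sigma_*(G)=\bdry x$. By (S1), $x-\sigma_*(G)$ is
the obstruction of a normal self-bordism of $1_X$. Compose this self-bordism
with $p_\alpha$, which does not change its obstruction, and stack it on $G$.
\end{proof}

\begin{cor}\label{Cor_sCob}
Assume Hypothesis \ref{Hyp_FJ}. If $X'\to X$ is a homotopy equivalence rel
boundary and $\ks(X')=\ks(X)$, then $X'$ is $\TOP$ $s$-cobordant to $X$.
\end{cor}

\begin{proof}
Take $x=0$ in Corollary \ref{Cor_Bordism}(2). Surgery on the 5-dimensional
bordism $G$ gives an $h$-cobordism, and $\Wh_1(\pi)=0$.
\end{proof}

\section{Failure of exactness at smooth normal invariants}\label{Sec_Smooth}

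\begin{defn}
Let $U$ be an oriented $\TOP$ or $\DIFF$ manifold, and let $\lambda$ be a flat
real line bundle on $U$ with $w_1(\lambda)=\ell$. A
\textbf{$\lambda$-spin structure} is a spin structure on the stable bundle
$\tau_U\oplus\lambda\oplus\lambda$.
\end{defn}

Such a structure exists if and only if $w_2(U)=\ell^2$. It restricts to
submanifolds with trivialized normal bundle. It gives an ordinary spin
structure wherever $\lambda$ is trivialized.

\begin{thm}\label{Thm_Congruence}
Let $X$ be a closed $\DIFF$ 4-manifold with a $\lambda$-spin structure, and
suppose $H^2(X;\lambda)=0$. Let $X=X_-\cup_NX_+$ be a decomposition along a
closed smooth 3-manifold $N$ over which $\lambda$ is trivialized. Let $C$ be a
compact $\DIFF$ spin 4-manifold with $\bdry C=N=\bdry X_+$ as spin manifolds.
Then
\[
\sign(X_+)\equiv\sign(C)\pmod{16}.
\]
\end{thm}

For trivial $\lambda$ this is Rochlin's theorem. In general the $\lambda$-spin
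manifold $X_+\cup-C$ is only known beforehand to have signature divisible by
eight.

\subsection{Proof by monopoles}

Choose a metric which is a product on a neck $N\x[-1,1]$ lying between $X_-$
and $X_+$. A $\lambda$-spin structure lifts the frame bundle to the group
$(Sp(1)\x Sp(1))\x_{\pm1}\langle j\rangle$, where
$\langle j\rangle\subset Sp(1)$ has order four and its quotient of order two
defines $\lambda$. The representations
$[q_+,q_-,c]\cdot\phi=q_\pm\phi c^{-1}$ on the quaternions define spinor
bundles $S^\pm$, with Clifford multiplication $\rho$ and Dirac operator $D$.

Right multiplication by $j$ is a parallel complex structure $J$ on $S^\pm$.
With respect to $J$, the operator $D$ belongs to a $\mathrm{spin}^c$ structure
with flat determinant. So its complex index is $-\sign(X)/8$. Right
multiplication by $i$ is a parallel map $I:\lambda\otimes S^\pm\to S^\pm$. Both
$I$ and $J$ commute with $\rho$, and $IJ=-JI$.

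Let $\vartheta$ be a smooth function on the neck which is $0$ on $N\x[-1,0]$
and equals $\pi$ near $N\x 1$. Since $\lambda$ is trivialized on the neck, we
may define a second complex structure
\[
J':=J\ \text{ on }X_-,\qquad J':=e^{\vartheta I}J\ \text{ on the neck},\qquad
J':=-J\ \text{ on }X_+ .
\]
It commutes with $\rho$ and anticommutes with $I$. Put
$\beta:=-\frac12d\vartheta$, a closed $\lambda$-valued 1-form on $X$, and
$D':=D+\rho(\beta)I$. On the neck, $D'$ and $J'$ are the conjugates of $D$ and
$J$ by $e^{\vartheta I/2}$. Hence $D'$ commutes with $J'$ everywhere.

Suppose a real Fredholm operator $T$ commutes, modulo compact operators, with
complex structures $J$ on its source and target. The linear path from $T$ to
the complex linear operator $\frac12(T-JTJ)$ then orients the determinant line
of $T$. Given two such structures $J$ and $J'$, let $\epsilon(T;J,J')=\pm1$
compare the two orientations. This sign is unchanged by compact perturbations
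and by continuous deformations. It is multiplicative under direct sums, and
\[
\epsilon(T;J,J)=1,\qquad \epsilon(T;J,-J)=(-1)^{\ind_\C T}.
\]
If $P$ and $P'$ are invertible compact perturbations of $T$ which commute with
$J$ and $J'$ respectively, then $\epsilon(T;J,J')$ is the Leray--Schauder
degree of $P^{-1}P'$. We apply this to $D:L^2_4(S^+)\to L^2_3(S^-)$.

\begin{lem}\label{Lem_Excision}
We have $\epsilon(D;J,J')=(-1)^{(\sign(X_+)-\sign(C))/8}$.
\end{lem}

\begin{proof}
We use the usual excision argument (compare \cite[\S7.1]{DK}). Join a left
piece, $X_-$ or $-C$, to a right piece, $X_+$ or $C$, by the same neck. This
gives four closed $\lambda$-spin manifolds, with $\lambda$ trivial on $\pm C$.
Each carries $D$ and $J$. Define $J'$ as above if the right piece is $X_+$, and
put $J':=J$ if it is $C$. Denote the four signs by
$\epsilon(\text{left},\text{right})$.

Let $\psi$ be a smooth function which is $0$ on the left piece and near
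$N\x\{-1\}$, and is $\pi/2$ on $N\x[0,1]$ and on the right piece. The formula
\[
(\phi_1,\phi_2)\longmapsto
(\phi_1\cos\psi-\phi_2\sin\psi,\ \phi_1\sin\psi+\phi_2\cos\psi)
\]
is an isomorphism from spinors on $(X_-\cup X_+)\sqcup(-C\cup C)$ to spinors on
$(X_-\cup C)\sqcup(-C\cup X_+)$. It commutes with $J$. It commutes with $J'$,
because $J'=J$ where $\psi$ varies. It commutes with $D$ up to terms of order
zero, which are compact. Therefore
\[
\epsilon(X_-,X_+)\,\epsilon(-C,C)=\epsilon(X_-,C)\,\epsilon(-C,X_+),
\]
and the two signs with right piece $C$ equal $1$. On $-C\cup X_+$, the bundle
$\lambda$ is trivial over $-C$ and the neck. So we may deform $\vartheta$ there
to the constant $\pi$, which deforms $J'$ to $-J$. Hence
$\epsilon(-C,X_+)=(-1)^{\ind_\C D}$, and this index is
$-(\sign(X_+)-\sign(C))/8$.
\end{proof}

The next lemma is a standard congruence for equivariant degrees.

\begin{lem}\label{Lem_Degree}
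Let $\gamma$ be an isometry of a real Hilbert space $\cH_0\oplus\cH_1$, with
$\gamma=-1$ on $\cH_0$ and $\gamma^2=-1$ on $\cH_1$. Let $\Psi=1-K$ commute
with $\gamma$, where $K$ is continuous, is compact on bounded sets, and
vanishes on $\cH_0$. If $\Psi^{-1}(0)$ is bounded, then the Leray--Schauder
degree of $\Psi$ on a large ball is congruent to $1$ modulo $4$.
\end{lem}

\begin{proof}
The degree is that of $1-\mathrm{pr}_FK$ on a large finite-dimensional subspace
$F=F_0\oplus F_1$, which we may take to be $\gamma$-invariant. Let $S(F)$ be
the bounding sphere of the ball in $F$. The linear homotopy
$S(F)\x[0,1]\to F$ from this map to the identity is equivariant and has no
zeros over $S(F_0)$. The group $\langle\gamma\rangle$ of order four acts freely
on $S(F)-S(F_0)$. So we may make the homotopy equivariantly transverse to $0$,
relative to its ends. The signed count of its zeros is the difference of the
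two degrees. The zeros form free orbits. The sign is constant on each orbit,
since $\gamma$ changes the orientations of $S(F)$ and $F$ by the same factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Congruence}]
Let $\widehat X$ be the double cover defined by $\lambda$. Since
$H^2(X;\lambda)=0$, we have $2\,\sign(X)=\sign(\widehat X)=\sign(X)$. So $D$
and $D'$ have index zero. Choose invertible finite rank perturbations $P$ of
$D$ and $P'$ of $D'$ which commute with $J$ and $J'$ respectively.

Let $\cA$ be the space of coexact $\lambda$-valued 1-forms of class $L^2_4$. By
Hodge theory and $H^2(X;\lambda)=0$, the map
$d^+:\cA\to L^2_3(\Lambda^+\otimes\lambda)$ is an isomorphism. Let
$q:S^+\to\Lambda^+\otimes\lambda$ be the quadratic map of Seiberg--Witten
theory, formed locally with the complex structure $I$. The pairing of $q(\phi)$
with a self-dual form $\mu$ is a fixed multiple of
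$\langle\rho(\mu)I\phi,\phi\rangle$. So $q(J\phi)=q(J'\phi)=-q(\phi)$. For
$t\in[0,1]$, define a map on $\cA\oplus L^2_4(S^+)$ by
\[
\Phi_t(a,\phi):=\bigl(d^+a-q(\phi),\ D\phi+\rho(t\beta+a)I\phi\bigr).
\]
It differs from $d^+\oplus D$ by a map which is compact on bounded sets.

On $\widehat X$, the map $I$ is a complex structure, and a zero of $\Phi_t$
lifts to a solution of the ordinary Seiberg--Witten equations. This solution is
in Coulomb gauge relative to the flat connection given by $t\beta$, and $a$ has
no harmonic part. The Weitzenb\"ock estimate and elliptic regularity bound such
solutions in $L^2_4$, uniformly in $t$ (see \cite[\S3]{BF}). So
$\Psi_t:=(d^+\oplus P)^{-1}\Phi_t$ has a degree which is independent of $t$.

The map $\Psi_0$ commutes with $\gamma(a,\phi):=(-a,J\phi)$, and it is the
identity on $\cA$. So $\deg\Psi_0\equiv1\pmod4$ by Lemma \ref{Lem_Degree}.
Likewise $\Psi':=(d^+\oplus P')^{-1}\Phi_1$ commutes with
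$\gamma'(a,\phi):=(-a,J'\phi)$ and is the identity on $\cA$. After averaging
the inner product over $\gamma'$, the lemma gives $\deg\Psi'\equiv1\pmod4$.
Since $\Psi_1=(1\oplus P^{-1}P')\Psi'$, we obtain
\[
1\equiv\deg\Psi_0=\deg\Psi_1=\epsilon(D;J,J')\deg\Psi'
\equiv\epsilon(D;J,J')\pmod4 .
\]
Hence $\epsilon(D;J,J')=1$. Now apply Lemma \ref{Lem_Excision}.
\end{proof}

\subsection{A quaternionic example}

Regard $S^2\subset\C\x\R$, and let $\zeta(z,t):=(iz,-t)$. This map has order
four and reverses orientation. Define orientation-preserving maps of
$S^2\x S^2$ by
\[
a(x,y):=(\zeta x,\zeta^{-1}y),\qquad b(x,y):=(y,\zeta^2x).
\]
Then $a^2=b^2=(\zeta^2,\zeta^2)$ and $bab^{-1}=a^{-1}$. So $a$ and $b$ generate
an action of $Q_8$. Every non-trivial element has $a^2$ as a power, and $a^2$
fixes only the four pairs of poles. Delete invariant open balls around these
points, and let $V$ be the quotient. It is a compact, oriented $\DIFF$
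4-manifold with $\pi_1(V)=Q_8$, bounded by two lens spaces. Let
$\ell\in H^1(Q_8;\Z_2)$ be the character with kernel $\langle a\rangle$, and
let $\lambda$ be its line bundle.

\begin{prop}\label{Prop_V}
We have $H_2(V;\R)=H_2(V;\lambda)=0$ and $w_2(V)=\ell^2\neq0$. There is a
homotopy equivalence $V^*\to V$, restricting to a homeomorphism of boundaries,
from a compact $\TOP$ 4-manifold with $\ks(V^*)=1$.
\end{prop}

\begin{proof}
The element $a$ acts by $-1$ on $H_2(S^2\x S^2;\R)$ and lies in the kernel of
$\ell$. This gives the first assertion.

The action is the restriction of a linear action on $\C^2\oplus\R^2$, and the
normal bundle of $S^2\x S^2$ is the representation $1\oplus\lambda$. On $\C^2$
the group acts through $SU(2)$, so this summand has $w_1=w_2=0$. The summand
$\R^2$ is the sum of the two characters $m,m'$ which are non-trivial on $a$,
and $m+m'=\ell$. So, through degree two,
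\[
w(V)(1+\ell)=(1+m)(1+m')=1+\ell+mm' .
\]
Hence $w_2(V)=mm'$. The relation $m^2+mm'+m'^2=0$ in $H^2(Q_8;\Z_2)$ gives
$mm'=\ell^2$. This class is non-zero, since $\ell$ does not lift to $\Z_4$.
Finally, $H^2(Q_8;\Z_2)$ injects into $H^2(V;\Z_2)$.

Choose $z\in H_2(V;\Z_2)$ with $w_2(z)=1$. There is a $\TOP$ normal map to $V$,
rel boundary, with no change of signature and with Kervaire class dual to $z$.
Its Kirby--Siebenmann invariant is $z\cdot z=1$ \cite{KT}. Its surgery
obstruction is $\kappa_2(u_*z)$ \cite[Proposition 3.6]{Dav}. The map
$\kappa_2:H_2(Q_8;\Z_2)\to L_4^s(Q_8)$ is zero, because its target is
torsion-free (\cite[\S5.2]{WallVI}; see \cite{HMTW} and
\cite[Theorem A]{HU}). Finite groups are good. So the normal map is bordant to
a homotopy equivalence, by \cite[Theorem 11.3A]{FQ}.
\end{proof}

Put $E:=V\cup_\bdry-V$ and $E^*:=V^*\cup_\bdry-V$. Define
\[
R:=E\#E,\qquad R^*:=E^*\#E^* .
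\]
There is a homotopy equivalence $e:R^*\to R$ which is a homeomorphism over a
neighborhood of the connecting 3-sphere. Note that $\ks(E^*)=1$ and
$\ks(R^*)=0$.

The folding map $E\to V$ pulls back the stable tangent bundle of $V$ to that of
$E$. Use it to extend $\ell$ and $\lambda$ over $E$, and hence over $R$. Then
$w_2(R)=\ell^2$. The boundary components of $V$ have finite fundamental group.
So the Mayer--Vietoris sequence gives $H_2(R;\R)=H_2(R;\lambda)=0$.

\begin{prop}\label{Prop_Bordism}
Let $(U;R^*,R')$ be a compact, oriented $\TOP$ cobordism. Suppose $e$ extends
to a map $r:U\to R$ such that $w_2(U)=r^*\ell^2$ and $r|R'$ is a homotopy
equivalence. Then $R'$ is not smoothable.
\end{prop}

\begin{proof}
Suppose $R'$ is smooth. Choose an $r^*\lambda$-spin structure on $U$. Write
$R=R_-\cup_{S^3}R_+$, and trivialize $\lambda$ over $S^3$. Make $r$ transverse
to $S^3$, first smoothly on $R'$ and then topologically relative to $\bdry U$
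\cite[\S9.5]{FQ}. Then $P:=r^{-1}(S^3)$ is a compact $\TOP$ spin 4-manifold
with boundary $N\sqcup S^3$, where $N\subset R'$ is smooth. Put
$\widehat P:=P\cup D^4$.

Let $R'_+\subset R'$ and $R^*_+\subset R^*$ be the inverse images of $R_+$.
Orient $P$ so that $\bdry\widehat P=N=\bdry R'_+$. The compact 5-manifold
$r^{-1}(R_+)$ has boundary $R'_+\cup-P\cup-R^*_+$. The signature and the
Kirby--Siebenmann invariant are additive and vanish on boundaries. Now $R'_+$
is smooth, and $R^*_+$ is the punctured $E^*$, which has signature $0$ and
$\ks=1$. Therefore
\[
\sign(\widehat P)=\sign(R'_+),\qquad \ks(\widehat P)=1 .
\]
Let $C$ be a smooth spin null-bordism of $N$. A closed $\TOP$ spin 4-manifold
satisfies $\ks\equiv\sign/8\pmod2$ \cite[\S10.2]{FQ}. Applied to
$\widehat P\cup-C$, this gives
\[
\sign(R'_+)-\sign(C)\equiv8\pmod{16}.
\]
But $H^2(R';r^*\lambda)=0$, so this contradicts Theorem \ref{Thm_Congruence}.
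\end{proof}

\begin{thm}\label{Thm_Inexact}
The manifold $R^*$ is not smoothable. Moreover, the following sequence of based
sets is not exact:
\[
\mathcal{S}^h_\DIFF(R)\longrightarrow\cN_\DIFF(R)
\xrightarrow{\ \sigma_*\ }L_4^h(\pi_1R).
\]
\end{thm}

\begin{proof}
For the first assertion, take $U=R^*\x[0,1]$ in Proposition \ref{Prop_Bordism}.
Since $\ks(R^*)=0$, the normal invariant of $e$ lifts to $\cN_\DIFF(R)$. The
lift has zero surgery obstruction. If it were represented by a homotopy
equivalence from a smooth manifold $R'$, there would be a $\TOP$ normal bordism
$U$ from $R^*$ to $R'$. The Stiefel--Whitney classes of $U$ are pulled back
from those of $R$. So Proposition \ref{Prop_Bordism} applies and gives a
contradiction.
\end{proof}

\section{Splitting of 5-manifolds}\label{Sec_Split}

Let $(Y,\bdry Y)$ be a finite, connected Poincar\'e pair of formal dimension 5
whose boundary is a $\TOP$ manifold. Let $Y_0$ be a compact, connected $\TOP$
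4-manifold which is \textbf{incompressible and two-sided} in $Y$. That is,
$\Pi_0:=\pi_1(Y_0)$ injects into $\Pi:=\pi_1(Y)$, and
\[
Y=Y_0\x[-1,1]\ \cup_{Y_0\x\{\pm1\}}\ Y_c ,
\]
where $Y_c$ is a finite Poincar\'e pair with one or two components and the
decomposition restricts to a manifold decomposition of $\bdry Y$. Write
$L_*^h(Y_c)$ and $\Wh_1(Y_c)$ for the sums over these components. Let
$B\subseteq\Wh_1(\Pi)$ be the image of $\Wh_1(Y_c)$.

Let $g:W\to Y$ be a homotopy equivalence from a compact $\TOP$ 5-manifold,
restricting to a homeomorphism of boundaries. If a map is transverse to $Y_0$,
the subscripts $0$ and $c$ denote its restrictions over $Y_0$ and $Y_c$. The
map is \textbf{split} if both restrictions are homotopy equivalences, and
\textbf{splittable} if it is homotopic rel boundary to a split map. Define
$\ks(g;Y_0)\in\Z_2$ as the Kirby--Siebenmann invariant of a transverse inverse
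image of $Y_0$. It depends only on the homotopy class of $g$ rel boundary.

Let $Z:=\CP^4\#2(S^3\x S^5)$, and denote the product of a map with $1_Z$ by a
superscript $Z$. This manifold is simply connected, with Euler characteristic
and signature one. So the product preserves Whitehead torsion and, under
periodicity, surgery obstructions.

The obstruction $\Split_K(g;Y_0)$ is the class of $\tau(g)$ in $\Wh_1(\Pi)/B$.
If it vanishes, then Cappell's obstruction $\Split_L(g;Y_0)\in\UNil_6$ is
defined, and it agrees with that of $g^Z$ (see \cite[\S4.1]{Khan}). We need
only Cappell's theorem \cite{CapFree,CapSplit}: \emph{both vanish if and only
if $g^Z$ is splittable along $Y_0\x Z$.}

\begin{thm}\label{Thm_Split}
Suppose $Y_0$ satisfies Hypothesis \ref{Hyp_Main}. Then $g$ is $\TOP$
splittable along $Y_0$, with inverse image homeomorphic to $Y_0$, if and only
if
\begin{enumerate}
\item $\Split_K(g;Y_0)=0$,
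\item $\Split_L(g;Y_0)=0$, and
\item $\ks(g;Y_0)=\ks(Y_0)$.
\end{enumerate}
In that case the restriction $Y_0\to Y_0$ can be taken to be a pinch map.
\end{thm}

\begin{cor}\label{Cor_Star}
Suppose $Y_0$ satisfies Hypothesis \ref{Hyp_FJ}. Then $g$ is $\TOP$ splittable
along $Y_0$ if and only if (1) and (2) hold and some manifold $X$, homotopy
equivalent to $Y_0$ rel boundary, has $\ks(X)=\ks(g;Y_0)$. If the universal
cover of $Y_0$ is spin, then (1) and (2) imply (3).
\end{cor}

\begin{cor}\label{Cor_Smooth}
Suppose $W$, $\bdry Y$ and $Y_0$ are smooth, $\bdry Y_0$ is a smooth
submanifold of $\bdry Y$, and $\bdry g$ is a diffeomorphism. Suppose $Y_0$
satisfies Hypothesis \ref{Hyp_Main} and $H_1(Y_0;\Z_2)=0$. Then $g$ is $\DIFF$
splittable along $Y_0$, with inverse image diffeomorphic to $Y_0$, if and only
if (1) and (2) hold.
\end{cor}

\subsection{Proof by cobordism}

Normal maps to $Y$ and to its pieces are taken with respect to the pullback of
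$\nu_W$ by a homotopy inverse of $g$.

\begin{proof}[Proof of Theorem \ref{Thm_Split}]
(Necessity) If $g$ is split, then so is $g^Z$. This gives (1) and (2).
Condition (3) holds by definition.

(Sufficiency) Make $g$ transverse to $Y_0$. By (1) and (2), there is a homotopy
$H$ from a split map $k$ to $g^Z$. Make it transverse to $Y_0\x Z$ and regard
it as a normal bordism.

\emph{First, we arrange that the restriction over $Y_0$ is a pinch map.} The
normal bordism $H_0$ joins the homotopy equivalence $k_0$ to $g_0^Z$. So
$\sigma_*(g_0)=0\in L_4^h(\Pi_0)$. By (3) and Corollary \ref{Cor_Bordism}(1),
there is a normal bordism $G_0$ from $g_0$ to a pinch map. The union
$H_0\cup G_0^Z$ joins two homotopy equivalences, so it has an obstruction in
$L_{13}^h(\Pi_0)=L_5^h(\Pi_0)$. Prolonging $G_0$ by Corollary
\ref{Cor_Bordism}(2), we may assume
\[
\sigma_*(H_0\cup G_0^Z)=0 .
\]
Let $p$ be the pinch map at the top of $G_0$. Attach $G_0\x[-1,1]$ to the top
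of $g\x[0,1]$ along the bicollar of $g^{-1}(Y_0)$. This gives a normal bordism
$G^1$, restricting to $G_0$ over $Y_0$, from $g$ to a normal map $g^1$ with
$g^1_0=p$.

\emph{Second, we make the restriction over $Y_c$ a homotopy equivalence.}
Perform surgery on $H_0\cup G_0^Z$, rel boundary, to obtain a homotopy
equivalence. Attach the product of the trace with $[-1,1]$ as before. This
shows that $H\cup(G^1)^Z$ is normally bordant, rel boundary, to a bordism $K$
for which $K_0$ is a homotopy equivalence. Then $K_c$ is a normal bordism from
$k_c$ to $(g^1_c)^Z$ which is a homotopy equivalence over the boundary of
$Y_c\x Z$. Hence $\sigma_*(g^1_c)=0\in L_5^h(Y_c)$. By 5-dimensional surgery
\cite{Wall}, there is a normal bordism $G^2$, which is a product over $Y_0$,
from $g^1$ to a split homotopy equivalence $g^2$.

\emph{Third, we remove the obstruction of the bordism.} The maps $g$ and $g^2$
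have torsion in $B$. So $G^1\cup G^2$ has an obstruction in $L_6^B(\Pi)$. Since
$H$ is a homotopy, periodicity identifies this with the obstruction of
$K\cup(G^2)^Z$. The latter bordism is a homotopy equivalence over $Y_0\x Z$.
So its obstruction is the image of some $y\in L_{14}^h(Y_c)=L_6^h(Y_c)$. Apply
Wall realization of $-y$ to the 5-dimensional homotopy equivalence $g^2_c$, rel
boundary. This gives a normal bordism $G^3$, a product over $Y_0$, from $g^2$
to a split homotopy equivalence $g^3$, such that
\[
\sigma_*(G^1\cup G^2\cup G^3)=0\in L_6^B(\Pi).
\]

\emph{Finally, we remove the torsion.} By 6-dimensional surgery, $g$ and $g^3$
are joined by an $h$-cobordism over $Y$ with torsion in $B$. Cancel this
torsion by attaching an $h$-cobordism, rel boundary, on the domain of $g^3_c$.
The result is an $s$-cobordism over $Y$ from $g$ to a split homotopy
equivalence whose restriction over $Y_0$ is still $p$. By the 6-dimensional
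$s$-cobordism theorem, it is a product. So $g$ is homotopic rel boundary to
this split map.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Star}]
Necessity is clear. Given $X$, use mapping cylinders to replace $Y$ by a
Poincar\'e pair which contains $X$ in place of $Y_0$ and is related to $Y$ by a
split homotopy equivalence. This does not affect splittability. Now apply
Theorem \ref{Thm_Split} to $X$, which also satisfies (\ref{Hyp_FJ}).

If (1) and (2) hold, then $\sigma_*(g_0)=0$ as above. So the class of $g_0$
lifts to $\bS_5(Y_0)$. Since $\bS_5(B\Pi_0)=0$, the lift is $\theta(\alpha)$
for some $\alpha$. If the universal cover is spin, then $\alpha$ is even, and
(3) follows from Lemma \ref{Lem_Theta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Smooth}]
Condition (3) holds by smooth transversality. Working relative to a smooth
collar of $\bdry W$, Theorem \ref{Thm_Split} gives a split map $g'$ and a
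bicollar $Y_0\x\R\subset W$ of its inverse image which is smooth near the
boundary. The induced smooth structure on $Y_0\x\R$ differs from the product
structure by a class in $H^3(Y_0,\bdry Y_0;\Z_2)\cong H_1(Y_0;\Z_2)=0$
\cite[Theorem IV.10.1]{KS}. So the two structures are isotopic rel boundary, by
an isotopy which can be taken small enough to extend by the identity over $W$
\cite[Theorem I.4.1]{KS}. Composing $g'$ with it makes the inverse image a
smooth submanifold diffeomorphic to $Y_0$.
\end{proof}

\section{Fibering over the circle}

Following \cite[Definition 5.1]{Khan}, a map $M\to S^1$ is an
\textbf{$s$-block bundle projection} with fiber $X$ if it arises by identifying
the two ends of an $s$-cobordism from $X$ to $X$, rel boundary. The term
\textbf{$h$-block bundle} is used when the torsion is arbitrary.

\subsection{Statement of results}

Let $M$ be a compact, connected $\TOP$ 5-manifold, and let $f:M\to S^1$ be a
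map with infinite cyclic cover $\overline M$. Let $X$ be a compact, connected
$\TOP$ 4-manifold. Suppose $\bdry f$ is a fiber bundle projection with fiber
$\bdry X$, and suppose the inclusion $\bdry X\to\bdry\overline M$ extends to a
homotopy equivalence $X\to\overline M$.

The covering translation then gives a homotopy self-equivalence $h$ of $X$. As
in the proof of \cite[Theorem 5.6]{Khan}, there is a homotopy equivalence
$g:M\to X\rtimes_hS^1$ to the mapping torus, which is a homeomorphism on the
boundary and whose projection to $S^1$ is homotopic to $f$ rel boundary. If
$\Wh_1(\pi_1X)=0$, then $\tau(f):=\tau(g)\in\Wh_1(\pi_1M)$ is independent of
the choices; it is the Farrell--Siebenmann fibering obstruction. Let $\ks(f)$
be the Kirby--Siebenmann invariant of a transverse fiber of $f$.

\begin{thm}\label{Thm_Fiber}
Suppose $X$ satisfies Hypothesis \ref{Hyp_FJ}, or more generally that $X$
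satisfies Hypothesis \ref{Hyp_Main} and $\Wh_1(\pi_1X)=0$. Then $f$ is
homotopic rel $\bdry M$ to the projection of a $\TOP$ $s$-block bundle with
fiber $X$ if and only if $\tau(f)=0$ and $\ks(f)=\ks(X)$.
\end{thm}

The next theorem shows that some hypothesis on the fiber is needed in Theorems
\ref{Thm_Split} and \ref{Thm_Fiber}, and in both halves of
\cite[Theorem 4.1]{Khan}, even for closed, orientable, smooth manifolds.

\begin{thm}\label{Thm_NoFiber}
The closed 5-manifold $M:=R^*\x S^1$ is smoothable. For the homotopy
equivalence $g:=e\x1:M\to R\x S^1$, conditions (1)--(3) of Theorem
\ref{Thm_Split} hold along $R$. However:
\begin{enumerate}
\item[(a)] $g$ has no $\TOP$ splitting along $R$ with smoothable inverse image,
and
\item[(b)] the projection $M\to S^1$ is not homotopic to the projection of a
$\TOP$ $h$-block bundle with smoothable fiber.
\end{enumerate}
In particular, for every smooth structure on $M$, the map $g$ is not $\DIFF$
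splittable and the projection is not homotopic to that of a $\DIFF$ $s$-block
bundle.
\end{thm}

\subsection{Proof of the theorems over the circle}

\begin{proof}[Proof of Theorem \ref{Thm_Fiber}]
Take $Y=X\rtimes_hS^1$ and $Y_0=X$. Then $Y_c$ is the mapping cylinder of $h$,
so $B=0$ and $\Split_K(g;X)=\tau(f)$. The group $\UNil_6$ vanishes, since $Y_0$
and $Y_c$ have the same fundamental group \cite{CapSplit}. Also
$\ks(g;X)=\ks(f)$.

If $\tau(f)=0$ and $\ks(f)=\ks(X)$, then Theorem \ref{Thm_Split} splits $g$
with inverse image $X$. Cutting $M$ along it gives an $h$-cobordism from $X$ to
$X$. This is an $s$-cobordism, since $\Wh_1(\pi_1X)=0$. Conversely, the fiber
of an $s$-block bundle gives a splitting of $g$ with inverse image $X$. So both
conditions are necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_NoFiber}]
Since $\ks(R^*)=0$, the 5-manifold $M$ is smoothable \cite{KS}. The map $g$ is
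$\TOP$ split with inverse image $R^*$. So conditions (1)--(3) hold.

A splitting as in (a), or a block bundle as in (b), would give a closed,
bicollared, smoothable 4-manifold $R'\subset\overline M=R^*\x\R$ whose
inclusion is a homotopy equivalence. Such a submanifold separates the two ends.
For large $t$, the region $U$ between $R'$ and $R^*\x\{t\}$ is a compact,
oriented $\TOP$ cobordism. Let $r:U\to R$ be the projection to $R^*$ followed
by $e$. Stiefel--Whitney classes are homotopy invariant, so
$w_2(U)=r^*\ell^2$. This contradicts Proposition \ref{Prop_Bordism}.
\end{proof}

\end{document}
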